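\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{step}{Step}
\newcommand\F{\mathbb F}
\newcommand\C{\mathbb C}
\newcommand\bs{\mathbf s}
\newcommand\bn{\mathbf n}
\newcommand\gen[1]{\langle #1\rangle}
\DeclareMathOperator\End{End}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\codim{codim}

\title{Monodromy Groups of Lie Type and the Hurwitz Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a classical point action of degree $N\ge4096$ has genus greater than $1+N/2000$, and that every faithful transitive action of an almost simple group of Lie type has genus at least $(1/84-o(1))N$. For point actions the error term is $O(N^\theta)$ with $\theta=\frac12+\frac1{\sqrt{84}}$. Neither $1/84$ nor $\theta$ can be improved.
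\end{abstract}

\section*{Introduction}

Let $\pi:X\to\mathbb P^1(\C)$ be a holomorphic map of degree $N$ from a compact connected Riemann surface of genus $g$. Carrying the sheets of $\pi$ around the branch points produces permutations $x_1,\dots,x_r$ of a fibre. Their product is $1$, and they generate a transitive group, the \emph{monodromy group} of $\pi$. By Riemann's existence theorem every such tuple comes from a cover, and the Riemann--Hurwitz formula recovers $g$ from the tuple. Relating $g$ to $N$ is thus a problem in group theory.

If $\pi$ is Galois and $g\ge2$, then $N\le84(g-1)$ by Hurwitz's theorem. There is no such bound for general covers, since all alternating and symmetric groups occur in genus $0$. Guralnick and Thompson \cite{GT} conjectured that, for fixed $g$, only finitely many composition factors other than cyclic and alternating groups occur. After work of several authors, including Liebeck--Saxl \cite{LSa} and Liebeck--Shalev \cite{LSh}, the proof was finished by Frohardt and Magaard. They showed that a subspace action of a classical group has $g>N/2000$ once $N$ exceeds a constant depending on the field \cite[Proposition 5.1]{FM2}. Neftin and Zieve \cite{NZ} have since classified the primitive monodromy groups for which $N$ is large compared with $g$.

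Fewer results give explicit degree bounds. Groups of Lie rank one are treated in \cite{FGM1}, and $L_3(q)$ acting on points in \cite{Kong}. The work closest to ours is that of Frohardt, Guralnick and Magaard \cite{FGM}, whose main theorem says that a primitive classical point action of degree at least $10^4$ has genus greater than $2$.

We strengthen that theorem in three ways. Theorem~\ref{main} lowers $10^4$ to $4096$ and gives an explicit bound for every genus. Theorem~\ref{all} shows that Hurwitz's bound holds asymptotically for all faithful transitive actions of almost simple groups of Lie type. Theorem~\ref{exponent} finds the exact exponent of the error term for point actions, which turns out not to be $1/2$.

An element with many fixed points has a large eigenspace on the natural module $V$, and hence a large centralizer in $\End(V)$. Scott's theorem limits the sum of the dimensions of these centralizers. This use of Scott's theorem is standard in the study of Hurwitz groups \cite{Scott,DTZ}. We distribute the centralizer dimension of an element over its powers, in any characteristic, and obtain an inequality with the same weights as the Riemann--Hurwitz formula (Lemma~\ref{system}). It disposes of all but $22$ signatures. For those we add the technique of translating tuples from \cite{GN,FM2,FGM}. The examples for Theorem~\ref{exponent} follow the deformation approach of Larsen, Lubotzky and Marion \cite{LLM}. We use neither the main theorem of \cite{FGM} nor machine computation.

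\section{Statement of Results}

\begin{definition}
Let $G$ act faithfully and transitively on a set $\Omega$ of size $N$. A \emph{generating tuple} is a tuple $(x_1,\dots,x_r)$ of nonidentity elements that generate $G$ and have product $1$. Its \emph{signature} is $(d_1,\dots,d_r)$, where $d_i$ is the order of $x_i$. Its \emph{genus} $g$ is given by
\[
2(N+g-1)=\sum_i\Ind(x_i),
\]
where $\Ind(x)$ is $N$ minus the number of cycles of $x$.
\end{definition}

Braiding a tuple does not change its genus, so we always take $d_1\le\dots\le d_r$. Point actions are defined at the end of this section.

\begin{thm}\label{main}
In a classical point action of degree $N\ge4096$, every generating tuple has genus $g>1+N/2000$. In particular $g\ge4$.
\end{thm}

\begin{thm}\label{all}
For each $\epsilon>0$ there is an $N_\epsilon$ with the following property. Let $G$ be almost simple of Lie type, acting faithfully and transitively with degree $N\ge N_\epsilon$. Then every generating tuple has $g>(1/84-\epsilon)N$. If its signature is not $(2,3,7)$, then $g>(1/48-\epsilon)N$.
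\end{thm}

\begin{thm}\label{exponent}
Let $\theta=\frac12+\frac1{\sqrt{84}}=0.6091\ldots$.
\begin{enumerate}
\item There is an absolute constant $C$ such that $g\ge N/84-CN^\theta$ for every generating tuple in every classical point action.
\item If $\theta'<\theta$, then infinitely many classical point actions have a generating tuple with $g<N/84-N^{\theta'}$.
\end{enumerate}
\end{thm}

So the constant $1/84$ and the exponent $\theta$ are best possible. We do not claim this for $4096$, and we do not make $N_\epsilon$ explicit. The group $L_2(211)$ has a tuple of signature $(2,3,7)$ \cite{Mac}. Its members fix $0$, $2$ and $2$ points of the projective line, so its genus is $2$. The largest degree of a point action of genus at most $2$ therefore lies between $212$ and $4095$, and its exact value remains open.

\begin{definition}
Let $G\le P\Gamma L(V)$ be an almost simple classical group with natural module $V=\F_q^n$. Following \cite{FGM}, a \emph{point action} is an action of $G$ on a set $\Omega$ of one of these types.
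\begin{itemize}
\item $L$, $Sp$: all points ($1$-spaces) of $V$, for $G$ linear ($n\ge2$) or symplectic ($n\ge4$).
\item $O,\bs$ and $O,\bn$: the singular points, or one class of nonsingular points, of an orthogonal space. Here $n\ge5$, and $q$ is odd if $n$ is odd.
\item $U,\bs$ and $U,\bn$: the singular points, or the nonsingular points, of a hermitian space. Here $n\ge3$ and $q=q_0^2$.
\item $Sp,\delta$: the quadratic forms of type $\delta=\pm$ that polarize to the symplectic form on $V$. Here $n\ge4$ and $q$ is even.
\end{itemize}
\end{definition}

The three theorems are proved in order in the next three sections.

\section{Proof of Theorem~\ref{main}}

\subsection{Notation and preliminary results}

Write $F(u)$ for the number of fixed points of $u$, and put $f(u)=F(u)/N$. Set
\[
\chi=r-2-\sum_i\frac1{d_i},\qquad
\Sigma=\sum_i\frac1{d_i}\sum_{1\ne u\in\gen{x_i}}f(u).
\]
The weights $1/d_i$ in $\Sigma$ add up to $\chi+2$. Counting cycles by the Cauchy--Frobenius formula gives
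\begin{equation}\label{RH}
(2g-2)/N=\chi-\Sigma .
\end{equation}
Theorem~\ref{main} is therefore the assertion that $\Sigma<\chi-1/1000$.

A group with a tuple having $\chi\le0$ is solvable or $A_5$, so we may assume $\chi>0$. Then $\chi\ge1/24$ unless the signature is $(2,3,7)$, where $\chi=1/42$. If $r\ge4$ then $\chi\ge1/6$. The signatures with $\chi<1/8$ are
\begin{equation}\label{list}
(2,3,d),\ 7\le d\le23;\qquad(2,4,d),\ 5\le d\le7;\qquad(2,5,5);\qquad(3,3,4).
\end{equation}
When $r=3$ we write $(x,y,z)$ for the tuple.

Let $G_0=G\cap PGL(V)$ and $m=|G:G_0|$, and call the elements of $G_0$ \emph{linear}. For linear $u$ we use the following notation, which refers to a preimage in $GL(V)$:
\begin{itemize}
\item $a(u)$ is the largest dimension of an eigenspace in $V$ ($0$ if there is none), and $v(u)=n-a(u)$;
\item $c(u)$ is the dimension of the centralizer in $\End(V)$;
\item $u$ is \emph{split} if it has an eigenspace $W$ of dimension $n/2$ and is scalar on $V/W$;
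\item $u$ is \emph{exceptional} if it has two eigenspaces of dimension $n/2$ and its order exceeds $2$.
\end{itemize}
Put $\tau(u)=n/2$ if $u$ is exceptional, $\tau(u)=\max(0,n-2v(u))$ if $u$ is any other linear element, and $\tau(u)=0$ if $u$ is not linear.

\begin{lemma}\label{lift}
Let $x$ be linear of order $d$. There are $d$ nonnegative integers, the \emph{multiplicities} of $x$, that have sum $n$, have sum of squares $c(x)$, and include the dimensions of the eigenspaces of $x$. Moreover
\[
d\,c(x)\ge n^2+\sum_{1\ne u\in\gen x}\tau(u)^2 .
\]
\end{lemma}

\begin{proof}
Let $p$ be the characteristic and write $d=d'p^k$ with $p\nmid d'$. Over $\overline\F_q$, represent $x$ by a matrix with $x^d=1$. For $\alpha^{d'}=1$ and $1\le j\le p^k$, let $n_{\alpha,j}$ be the number of Jordan blocks with eigenvalue $\alpha$ and size at least $j$. These numbers are the multiplicities.

Fix an isomorphism $\alpha\mapsto\tilde\alpha$ onto the complex $d'$-th roots of unity. List the complex $p^k$-th roots of unity as $\zeta_1,\zeta_2,\dots$ by nondecreasing order. Let $\tilde x$ be a complex diagonal matrix in which $\tilde\alpha\zeta_j$ occurs $n_{\alpha,j}$ times. Parseval's identity gives
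\[
d\,c(x)=\sum_{i=0}^{d-1}|\tr\tilde x^i|^2 .
\]
If $p^h$ is the $p$-part of $\gcd(i,d)$, then
\[
\dim\ker(x^i-\beta)=\sum_{\alpha^i=\beta,\ j\le p^h}n_{\alpha,j},
\]
and this is the multiplicity of $\tilde\beta$ in $\tilde x^i$. Hence $|\tr\tilde x^i|\ge n-2v(x^i)$.

If $x^i$ is exceptional of order $l$, then $|\tr\tilde x^i|=\frac n2|1+\omega|$, where $\omega$ has order $l$. As $x^i$ runs over the generators of the group it generates, $\omega$ runs over the primitive $l$-th roots of unity. There are at least two of these and their sum is at least $-1$, so the mean of $|1+\omega|^2$ is at least $1$. The inequality follows.
\end{proof}

\subsection{System bounds}

\begin{thm}[Scott \cite{Scott}]\label{scott}
Let $H=\gen{h_1,\dots,h_r}$ with $h_1\cdots h_r=1$, and let $M$ be a finite-dimensional $H$-module over a field. Then
\[
\sum_i\codim M^{h_i}\ge\codim M^H+\codim(M^*)^H.
\]
\end{thm}

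\begin{lemma}\label{system}
Every generating tuple satisfies
\begin{equation}\label{tau}
\sum_i\frac1{d_i}\sum_{1\ne u\in\gen{x_i}}\tau(u)^2\le\chi n^2+\frac2m .
\end{equation}
If $m=1$ and $r=3$, then also
\begin{equation}\label{cent}
c(x)+c(y)+c(z)\le n^2+2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ be the $G$-module induced from the $G_0$-module $\End(V)$. It is self-dual of dimension $mn^2$. Since $G_0$ is absolutely irreducible, $\dim M^G=1$. Let $e_i$ be the order of $x_i$ modulo $G_0$. Conjugation by $G$ preserves $c$, so Mackey's formula gives $\dim M^{x_i}=(m/e_i)\,c(x_i^{e_i})$. By Theorem~\ref{scott},
\[
\sum_i c(x_i^{e_i})/e_i\le(r-2)n^2+2/m .
\]
This contains (\ref{cent}). Applying Lemma~\ref{lift} to each $x_i^{e_i}$ gives (\ref{tau}).
\end{proof}

The proof applies without change when $G$ is linear and also involves the inverse transpose automorphism. We need this in Section~3.

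Say that $u\ne1$ has \emph{width} $k$ if some $k$ conjugates of $u$ generate a normal subgroup of $G$. The next lemma is the translation technique of \cite{GN,FM2,FGM}.

\begin{lemma}\label{width}
\begin{enumerate}
\item A linear element $u$ of width $k$ has $v(u)\ge n/k$. If $k=2$ and $n\ge3$, it is not split.
\item For the signatures \textup{(\ref{list})} the following widths hold.
\[
\begin{array}{c|cccccccc}
&x&y&y^2&z&z^2&z^3&z^4&z^5\\\hline
(2,3,d)&3&2&&2&2&3&5&11\\
(2,4,d)&4&2&d-1&2&3&7\\
(2,5,5)&5&2&&2\\
(3,3,4)&3&3&&3&5
\end{array}
\]
\item If $q=2$, and $u$ is one of $y^2,z^2,\dots,z^5$ with entry $k$, then $v(u)\ge2n/(k+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nontrivial normal subgroup contains the socle, so it is absolutely irreducible. If $kv(u)<n$, then $k$ conjugates of $u$ have a common eigenvector. A split element has a quadratic minimal polynomial, and two such operators cannot act absolutely irreducibly in dimension greater than $2$. This proves (1).

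For $j\ne i$, the $d_j$ conjugates of $x_i$ under $\gen{x_j}$ generate a normal subgroup. This gives the entries for $x$, $y$ and $z$.

For $u=x_i^h$, replace $d_i$ by $h$ in the signature. In each listed case the corresponding triangle group $T$ is finite. The kernel of the map from $\gen{x,y,z\mid xyz=1}$ onto $T$ is the fundamental group of a punctured sphere. Its standard generators have product $1$. Of these, $|T|/h$ are conjugates of $x_i^h$, and the others are conjugates of the $x_j^{d_j}$ with $j\ne i$, which vanish in $G$. So a normal subgroup of $G$ is generated by $|T|/h$ conjugates of $u$ with product $1$. Omitting one of them gives (2). For $q=2$ we have $G\le GL(V)$, and Theorem~\ref{scott} with $M=V$ gives (3).
\end{proof}

\subsection{Fixed point estimates}

Write $[a]_s=(s^a-1)/(s-1)$ and $[a]=[a]_q$. Define $P$ and $E$ by Table~\ref{PE}. In types $L$ and $Sp$, and in type $O,\bs$ with $n$ odd, $N=P(n)$. Otherwise $N=P(n)\pm E(n)$. The sign is $(-1)^n$ in type $U,\bs$ and $-(-1)^n$ in type $U,\bn$. The last column of the table gives the least $q$ for which $N\ge4096$.

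\begin{table}[ht]
\caption{Point counts}\label{PE}
\[
\begin{array}{l|c|c|l}
\text{type}&P(a)&E(k)&\text{least $q$ for }n=4,\dots,10\\\hline
L,\ Sp&[a]&0&16,\,8,\,7,\,4,\,4,\,3,\,3\\
O,\bs&[a-1]&q^{\lfloor k/2\rfloor-1}&-,\,17,\,8,\,7,\,4,\,5,\,3\\
O,\bn\ (q\text{ even})&q^{a-1}&q^{\lfloor k/2\rfloor-1}&-,\,-,\,8,\,-,\,4,\,-,\,4\\
O,\bn\ (q\text{ odd})&q^{a-1}/2&q^{\lfloor(k-1)/2\rfloor}/2&-,\,11,\,7,\,5,\,5,\,5,\,3\\
U,\bs&(q_0^{2a-1}-1)/(q-1)&q_0^{k-1}/(q_0+1)&49,\,16,\,9,\,9,\,4,\,4,\,4\\
U,\bn&q_0^{2a-1}/(q_0+1)&q_0^{k-1}/(q_0+1)&25,\,9,\,9,\,9,\,4,\,4,\,4\\
Sp,\delta&q^a/2&q^{\lfloor k/2\rfloor}/2&16,\,-,\,8,\,-,\,4,\,-,\,4
\end{array}
\]
\end{table}

For a subspace $W$, put $a=\dim W$ and $\rho=\dim(W\cap W^\perp)$. Then $a+\rho\le\min(2a,n)$. Counts like the following are also used in \cite{FM1,FGM}.

\begin{lemma}\label{count}
Let $1\ne u\in G$.
\begin{enumerate}
\item If $u$ is linear, then
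\[
F(u)\le\sum_W\min\bigl([a],\,P(a)+E(a+\rho)\bigr),
\]
summed over the eigenspaces $W$ of $u$. In type $Sp,\delta$ we have instead $F(u)\le P(a)+E(a+\rho)\le q^a$, where $W$ is the fixed space of the preimage of $u$ in $Sp(V)$.

If $a=n/2$ and $u$ is not split, then $a+\rho<n$. For singular points in an orthogonal space of minus type, $a+\rho$ may be replaced by $\min(a+\rho,n-2)$.
\item If $u$ has order $e>1$ modulo $G_0$ and $s=q^{1/e}$, then $F(u)\le\sum_W[a]_s$, summed over the eigenspaces of $u^e$. In type $O,\bs$ each term may be replaced by $P(a)+E(a+\rho)$, computed with $s$ in place of $q$. In type $Sp,\delta$ we have $F(u)\le s^{a(u^e)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fixed points are the points of $\Omega$ in the eigenspaces. Apply the standard counts for nondegenerate spaces to $W$ modulo its radical. They show that $W$ contains $P(a)$ or $P(a)\pm E(a+\rho)$ points of $\Omega$. In type $O,\bs$ the plus sign occurs only if $W$ contains a totally singular subspace of dimension $(a+\rho)/2$, which gives the last assertion. If $a=\rho=n/2$, then $V/W\cong W^*$, so $u$ is split.

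In type $Sp,\delta$, let $B$ be the symplectic form and let $Q$ be a fixed member of $\Omega$. The fixed forms are the $Q+B(w,\cdot)^2$ with $w\in W$. Such a form has the type of $Q$ exactly when $\mathrm{Tr}_{\F_q/\F_2}Q(w)=0$. This quadratic equation over $\F_2$ has at most $\frac12(q^a+q^{(a+\rho)/2})$ solutions.

(2) Every fixed point lies in an eigenspace $W$ of $u^e$. By Hilbert's Theorem 90, the fixed points in $W$, if there are any, are the points of an $\F_s$-form $W_0$ of $W$. A quadratic form preserved by $u$ up to scalars maps $W_0$ into an $\F_s$-line. It is therefore a multiple of a form over $\F_s$ with the same $\rho$, and we count as in (1). In type $Sp,\delta$ the fixed forms correspond to vectors fixed by a semilinear preimage of $u$, and there are at most $s^{a(u^e)}$ of these.
\end{proof}

For the rest of this section assume $N\ge4096$. \emph{Numerical values of $f$, $\Sigma$ and their bounds are given in thousandths.}

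\begin{table}[ht]
\caption{Bounds for fixed point ratios, in thousandths}\label{bounds}
\[
\begin{array}{l|l|cc|cc}
&b_1,b_2,\dots&\nu&\sigma&\lambda&\gamma\\\hline
n=4&66.7&4.4&23.3&174&31\\
n=5&125.2,\ 18.5&7.1&24.5&280&15\\
n=6&146.4,\ 30.8&7.6&24.4&275&23\\
n=7&250.2,\ 63.4,\ 19.5&7.9&23.3&445&1.6\\
n=8&258.9,\ 74.3,\ 30.8&11&25.1&416&6.6\\
n=9&333.5,\ 111.5,\ 38.4,\ 16.4&8.3&11.8&532&20\\
n=10&339,\ 118.8,\ 46.2,\ 24.4&11.2&24.4&492&1.8\\
n\ge11,\ q\ge3&339,\ 116,\ 42,\ 17.5,\ 11.1&8.3&8.3&495&37\\
n\ge13,\ q=2,\ L\text{ or }Sp&500,\ 250,\ 125,\ 62.5,\ 31.3,\ 15.7&7.9&11.7&683&6.6\\
n\ge14,\ q=2,\ \text{others}&512,\ 260,\ 134,\ 71,\ 39.4,\ 23.7&11.9&15.8&681&7.6
\end{array}
\]
\end{table}

Every action with $n\ge4$ belongs to a row of Table~\ref{bounds}, and $q\ge3$ in the first eight rows. The last two columns are used in Lemma~\ref{large}.

\begin{prop}\label{ratios}
Let $n\ge4$ and $u\ne1$.
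\begin{enumerate}
\item If $u$ is linear, $v=v(u)$, and $b_v$ is listed, then $f(u)\le b_v$.
\item If $u$ is any other linear element that is not split, then $f(u)\le\nu$. The same bound holds for nonlinear $u$, unless $u^2$ is linear with $v(u^2)\le1$ \textup(which includes $u^2=1$\textup).
\item All remaining elements have $f(u)\le\sigma$, except that exceptional elements with $n=6$ or $8$ have $f(u)\le30.8$.
\end{enumerate}
\end{prop}

\begin{proof}
We evaluate Lemma~\ref{count}. Its bounds are largest when the eigenspaces are as large as possible. The dimensions to consider for linear $u$ are:
\begin{itemize}
\item $(n-v,v)$ in (1);
\item $(\frac{n-1}2,\frac{n-1}2,1)$ for odd $n$ in (2), and $(\frac n2,\frac n2-1,1)$ or $(\frac n2-1,\frac n2-1,2)$ for even $n$;
\item $(\frac n2,\frac n2)$ in (3). A split involution has two eigenspaces only if $q$ is odd.
\end{itemize}
For nonlinear $u$ the dimensions for $u^e$ are $(n-2,2)$ when $e=2$ in (2), and $(n)$ otherwise.

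For fixed $n$ and type, the resulting quotients by $N$ decrease as $q$ increases. So only the least admissible $q$ matters, taken to be odd or an $e$-th power where that is required. The maxima are as follows, where a list of numerators shares one denominator.
\[
\begin{array}{c|l|l|l}
n&b_1,b_2,\dots&\nu&\sigma\\\hline
4&2176/32640&19/4369&400/17200\\
5&586/4681;\ 91/4941&37/5220&121/4941\\
6&1226/8379;\ 146/4745&35/4617&182/7462\\
7&(1366,346,106)/5461&43/5461&127/5461\\
8&(1430,410,170)/5525&59/5397&135/5397\\
9&(3281,1097,377,161)/9841&81/9841&511/43605\\
10&3322/9801;\ (1178,458,242)/9922&109/9801&242/9922\\
11,12&(9964,3405,1224,513,324)/29403&243/29524&728/88816
\end{array}
\]
Exceptional elements give $146/4745$ for $n=6$ and $170/5525$ for $n=8$.

For larger $n$ we use $P(n-v)\le q^{-v}P(n)$. If $n\ge13$ and $q\ge3$, this gives $f(u)\le3^{-v}+\frac4{1000}$ for linear $u$ with $v=v(u)<n/2$. All other elements have $f(u)\le\frac4{1000}$. These bounds lie within the eighth row.

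If $q=2$ there is at most one eigenspace. In types $L$ and $Sp$ we get $f(u)\le2^{-v}$. In the other types $n$ is even and
\[
f(u)\le\frac{2^{-v}+2^{-n/2}}{1-2^{-n/2}},\qquad F(u)\le2^{n-v},\qquad N\ge2^{n-1}-2^{n/2-1}-1 .
\]
Finally, a nonsplit element with $n=14$ and $v=7$ has $F(u)\le96$. This gives the last row.
\end{proof}

\subsection{Initial reductions}

\begin{lemma}
Theorem~\ref{main} holds for $n\le3$.
\end{lemma}

\begin{proof}
We claim that $f(u)\le17.6$ for all $u\ne1$. Lemma~\ref{count} gives the bound $65/4097$ for $n=2$. For $n=3$ it gives $73/4161$ in type $L$ and $91/5913$ in type $U,\bn$.

In type $U,\bs$ we have $q_0\ge16$, and the lemma proves the claim unless $u$ is a nonlinear involution. In that case the fixed points lie in an $\F_{q_0}$-form $V_0$ of $V$. The hermitian form $h$ is not alternating on $V_0$, since it is nondegenerate and $n$ is odd. So $h(w,w)$ is a nonzero ternary quadratic form on $V_0$, and $F(u)\le2q_0+1$. The claim follows.

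Thus $\Sigma\le17.6(\chi+2)$, which is enough when $\chi\ge1/24$. For signature $(2,3,7)$ the group is perfect, so $m=1$. By Lemma~\ref{width}, $a(y),a(z)\le1$. Hence $F(y),F(z)\le3$ and $\Sigma<10$.
\end{proof}

\begin{lemma}\label{large}
Theorem~\ref{main} holds if $n\ge4$ and $\chi\ge1/8$.
\end{lemma}

\begin{proof}
Let $n_0$ be the least $n$ in the relevant row of Table~\ref{bounds}. Put $\mu=\sigma$, except that $\mu=\nu$ in the last row. The entry $\lambda$ is chosen so that $b_v\le\lambda(1-2v/n_0)^2+\mu$ for each listed $v$. By Proposition~\ref{ratios},
\[
f(u)\le\lambda\,\tau(u)^2/n^2+\mu
\]
for all $u\ne1$, apart from split elements in the last row. Ignoring these for the moment, (\ref{tau}) gives
\[
\chi-\Sigma\ge(1-\lambda-\mu)\chi-2\lambda/n_0^2-2\mu .
\]
The right side increases with $\chi$. At $\chi=1/8$ it is at least the entry $\gamma$, and $\gamma>1$.

In the last row the split elements are involutions, and they exceed the displayed bound by at most $3.9$. If $r=3$, the involutions have total weight less than $1$, so $\chi-\Sigma>7.6-3.9>1$. If $r\ge4$, their weight is at most $\chi+2$ and $\chi\ge1/6$. Then
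\[
1000(\chi-\Sigma)\ge303.2\chi-38.6>11 .\qedhere
\]
\end{proof}

\subsection{Completion of the Proof}

It remains to treat $n\ge4$ and the signatures (\ref{list}). The \emph{target} for a signature is $1000\chi-1$, and we must show that $\Sigma$ is below it. Note that $f(u)$ depends only on $\gen u$.

\begin{prop}
Theorem~\ref{main} holds for the signatures \textup{(\ref{list})} if $q\ge3$.
\end{prop}

\begin{proof}
For $k\ge3$ let $\beta_k=\max(\sigma,b_{\lceil n_0/k\rceil})$, omitting the second term if it is not listed. By Lemma~\ref{width} and Proposition~\ref{ratios}, an element of width $k\ge3$ has $f\le\beta_k$. Every $u\ne1$ has $f(u)\le b_1$.

A linear element of width $2$ has $f\le\nu$. We check that Proposition~\ref{ratios}(2) also covers the nonlinear elements of width $2$ in Lemma~\ref{width}, with one exception.
\begin{itemize}
\item A nonlinear element of odd order has nonlinear square.
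\item The same is true of $z^2$ in signature $(2,3,d)$, because $m$ divides $6$.
\item If $d$ is even and $z^2$ is linear, then $v(z^2)\ge n/3>1$.
\item In signature $(2,4,d)$, if $y^2$ is linear then $v(y^2)\ge n/(d-1)$. This exceeds $1$ when $n\ge d$.
\end{itemize}
So in signature $(2,4,d)$ we have $f(y)\le\nu'$, where $\nu'=\nu$ if $n\ge d$ and $\nu'=\sigma$ otherwise.

Let $\phi$ be Euler's function, taken to be $0$ at nonintegers. Let $R$ be the number of $j$ with $0<j<d$ and $\gcd(j,d)\ge5$. We obtain these upper bounds for $\Sigma$:
\begin{align*}
(2,3,d):&\quad\tfrac12\beta_3+\tfrac23\nu+\tfrac1d\bigl[(\phi(d)+\phi(\tfrac d2))\nu+\phi(\tfrac d3)\beta_3+\phi(\tfrac d4)\beta_5+Rb_1\bigr],\\
(2,4,d),\ d=5,7:&\quad\tfrac12\beta_4+\tfrac12\nu'+\tfrac14\beta_{d-1}+\tfrac{d-1}d\nu,\\
(2,4,6):&\quad\tfrac12\beta_4+\tfrac12\nu'+\tfrac14\beta_5+\tfrac13\nu+\tfrac13\beta_3+\tfrac16\beta_7,\\
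(2,5,5):&\quad\tfrac12\beta_5+\tfrac85\nu,\\
(3,3,4):&\quad\tfrac{11}6\beta_3+\tfrac14\beta_5 .
\end{align*}

In each of the first eight rows of Table~\ref{bounds},
\[
\nu\le11.2,\quad\nu'\le25.1,\quad\beta_3\le38.4,\quad\beta_4\le74.3,\quad\beta_5\le125.2,\quad\beta_6\le146.4,\quad b_1\le339.
\]
These values give $\Sigma<38$ for $(2,3,d)$ with $d\ge11$ prime, where the target exceeds $74$. They also settle the following cases, with targets rounded down.
\[
\begin{array}{c|cccccccc|cc}
&\multicolumn{8}{c|}{(2,3,d),\ d=}\\
&9&14&15&16&18&20&21&22&(2,4,7)&(2,5,5)\\\hline
\Sigma\le&43&61&89&72&95&110&77&53&96&81\\
\text{target}&54&94&99&103&110&115&118&120&106&99
\end{array}
\]
Table~\ref{sums} gives the bounds for the other seven signatures. Only the starred entries miss the target, and we now improve them.

\begin{table}[ht]
\caption{Upper bounds for $\Sigma$ when $q\ge3$}\label{sums}
\[
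\begin{array}{c|llllllll|c}
n&4&5&6&7&8&9&10&\ge11&\text{target}\\\hline
(2,3,7)&18.4&23.1^*&27.0^*&23.7^*&32.2^*&31.9^*&29.3^*&21.4&22.8\\
(2,3,8)&26.3&38.0&30.1&30.8&40.3&44.9^*&43.0^*&25.8&40.6\\
(2,3,10)&24.8&35.2&41.2&48.3&57.5&64.8&62.6&54.9&65.6\\
(2,3,12)&37.4&56.0&46.8&56.2&67.4&81.7&77.4&56.6&82.3\\
(2,4,5)&65.2^*&27.7&33.0&57.9^*&70.1^*&39.6&49.3^*&42.3&49\\
(2,4,6)&82.1&87.2^*&64.1&103.6^*&87.6^*&85.4^*&90.1^*&63.6&82.3\\
(3,3,4)&59.4&76.3&64.2&58.6&75.1&98.3^*&74.5&42.6&82.3
\end{array}
\]
\end{table}

Call an element of width $k$ \emph{extreme} if it is linear and $v=\lceil n/k\rceil$. If an element is not extreme, its term $b_v$ above may be replaced by $\max(\sigma,b_{v+1})$.

\begin{step}
Signature $(3,3,4)$, $n=9$. Any two of $x,y,z$ generate $G$, so no two of them have a common eigenvector. Hence at most one is extreme, and
\[
\Sigma\le\tfrac23(38.4)+\tfrac76(16.4)+\tfrac14(111.5)<73.
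\]
\end{step}

\begin{step}
Signature $(2,4,6)$. Inequality (\ref{tau}) gives
\[
6\tau(x)^2+3\tau(y^2)^2+2\tau(z^3)^2\le n^2+24/m .
\]
For $n=5$, if $y^2$ and $z^3$ are both extreme they contribute $45$. This is too much if $m\ge2$. If $m=1$, then $\tau(x)\ge1$ and the sum is at least $51$, again too much. So $\Sigma<71$.

For $n=7$, extreme $x$, $y^2$, $z^3$ contribute $54$, $27$, $50$ respectively. At most one of them is extreme, and $\Sigma<74$.

For $n=8$, an extreme $x$ would contribute $96$. So $x$ is not extreme, and $\Sigma<66$.

For $n=9$ and $10$, extreme $x$ and $y^2$ together would contribute $129$ and $204$. So they are not both extreme, and $\Sigma<75$ and $\Sigma<80$ respectively.
\end{step}

\begin{step}
Signature $(2,4,5)$. Here $2\tau(x)^2+\tau(y^2)^2\le n^2/5+8$. For $n=7,8,10$ this shows that $x$ is not extreme. Hence $\Sigma\le37.9$, $48.4$, $38.4$ respectively.

Let $n=4$. If $x$ is not extreme, then $\Sigma\le43.5$. If $x$ is extreme, then $y^2$ is not, so $f(y^2)\le\sigma$ and $f(y)\le\nu$. Then $\Sigma<45$.
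\end{step}

\begin{step}
Signature $(2,3,8)$. Here $4\tau(x)^2+\tau(z^4)^2\le n^2/3+16$. For $n=9$, the elements $x$ and $z^4$ are therefore not both extreme, and $\Sigma<36$.

For $n=10$ we show $f(z)\le4.1$, which gives $\Sigma<39.5$. If $q\ge4$, the evaluation in Proposition~\ref{ratios}(2) gives at most $235/87125$ in place of $\nu$. If $q=3$, then $m=1$, and (\ref{cent}) gives $c(z)\le102-50-34=18$. So $a(z)\le3$ and $f(z)\le40/9760$.
\end{step}

\begin{step}
Signature $(2,3,7)$. The group is perfect, so $m=1$, and $\tau(x)^2\le n^2/21+4$. For $n=5,7,9$ this forces $v(x)\ge(n-1)/2$. Hence $\Sigma\le20.1$, $21.8$, $20.9$ respectively.

For $n=6,8,10$, Lemma~\ref{lift} shows that the least possible values of $(c(x),c(y),c(z))$ are $(18,12,6)$, $(32,22,10)$, $(50,34,16)$. Each triple has sum $n^2$. By (\ref{cent}) these values are exceeded by at most $2$ in total. In the counts below, the worst cases are $(q,N)=(8,4617)$, $(4,5397)$, $(3,9760)$ respectively.

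For $n=10$ we get $a(y)\le4$ and $a(z)\le3$. So $F(y)\le84$, $F(z)\le40$ and $\Sigma\le21.5$.

Let $n=6$ or $8$, and suppose first that $a(x)\le n/2$. Then $f(x)\le\sigma$ and $f(y)\le\nu$. The multiplicities of $z$ are at worst $(2,1^4)$ or $(2,2,1^4)$, so $F(z)\le13$ or $14$. Hence $\Sigma\le19.7$ or $22.2$.

Otherwise $a(x)=n/2+1$, which uses the whole excess. Then $y$ has multiplicities $(2,2,2)$ or $(3,3,2)$, and $z$ has multiplicities $(1^6)$ or $(2,1^6)$. Thus $F(y)\le27$ or $47$. Since $z$ has at most $q-1$ eigenspaces, $F(z)\le6$ or $7$. Hence $\Sigma\le20.5$ or $22.4$.
\end{step}

Every starred entry is now below its target.
\end{proof}

\begin{prop}
Theorem~\ref{main} holds for the signatures \textup{(\ref{list})} if $q=2$.
\end{prop}

\begin{proof}
Here $n\ge13$, all elements are linear, and $v(u)$ is the codimension of the fixed space. By the proof of Proposition~\ref{ratios}, if $v(u)\ge1,2,\dots,9$, then $f(u)$ is at most
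\[
512,\ 260,\ 134,\ 71,\ 39.4,\ 23.7,\ 15.8,\ 7.9,\ 4
\]
respectively. We use Lemma~\ref{width} together with three facts: $v(u)\ge v(u^k)$; an element of order $3$ has even $v$; and $v(u)=1$ only for involutions.

For signature $(2,3,d)$, the values of $v$ on $x,y,z,z^2,z^3,z^4,z^5$ are at least $5,8,9,9,7,5,3$. This gives $\Sigma\le33,32,42,79$ for $d=8,9,10,12$. It gives $\Sigma\le29$ for prime $d\ge11$, and $\Sigma\le87$ for composite $d\ge14$. All are below target.

For $d=7$ we have $\tau(x)^2\le n^2/21+4$, so $v(x)=5$ forces $n=13$. In that case $f(u)\le2^{-v(u)}$ and $\Sigma<20$. If $v(x)\ge6$, then $\Sigma<21$.

For signature $(2,4,5)$, inequality (\ref{tau}) gives $\tau(x)^2\le n^2/10+4$, so $v(x)\ge5$. The remaining lower bounds for $v$, and the resulting sums, are as follows.
\[
\begin{array}{c|cccccc|cc}
&x&y&y^2&z&z^2&z^3&\Sigma\le&\text{target}\\\hline
(2,4,5)&5&7&6&7&&&47&49\\
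(2,4,6)&4&7&5&7&7&4&76&82\\
(2,4,7)&4&7&4&7&&&75&106\\
(2,5,5)&3&7&&7&&&93&99\\
(3,3,4)&6&6&&5&5&&62&82
\end{array}
\]
This completes the proof of the proposition and of Theorem~\ref{main}.
\end{proof}

\section{Proof of Theorem~\ref{all}}

We use three published bounds. Each concerns an element $u\ne1$ of an almost simple group $H$ of Lie type over $\F_q$, in a faithful primitive action.
\begin{enumerate}
\item[(i)] \cite[Theorem 1]{LSa} Apart from finitely many groups, $f(u)\le4/(3q)$, unless the socle is $L_2(q)$. In that case $f(u)=O(q^{-1/2})$.
\item[(ii)] \cite[Theorem $(*)$]{LSh} There is an absolute $\eta>0$ such that $f(u)<|u^H|^{-\eta}$ whenever $H$ is classical, the action is not a subspace action, and $u$ has prime order.
\item[(iii)] \cite{FM1}, as stated in \cite[\S2.1]{FGM}. In a subspace action of a classical group $H\le P\Gamma L(V)$, including type $Sp,\delta$, we have $f(u)<|W|/|V|+o(1)$ uniformly as the degree tends to infinity. Here $W$ is a largest subspace of $V$, over some subfield, on which a preimage of $u$ is scalar.
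\end{enumerate}
In (iii), $|W|/|V|$ is at most $q^{-v(u)}$ when $u$ is linear with an eigenspace, and at most $q^{-n/2}$ otherwise.

Take a sequence of actions as in the theorem with $N\to\infty$, and let $S$ be the socle of $G$. Passing to a subsequence, we may assume that either $q\to\infty$, or $S$ is classical with $q$ fixed and $n\to\infty$.

\begin{lemma}\label{asym}
In the first case $f(u)=o(1)$ for all $u\ne1$. In the second case $f(u)\le2^{-v(u)}+o(1)$ for linear $u\ne1$, and $f(u)=o(1)$ for nonlinear $u$. The estimates are uniform in $u$.
\end{lemma}

\begin{proof}
The fixed points of $u$ lie in the $u$-invariant $S$-orbits. Each of these maps equivariantly onto a faithful primitive $S\gen u$-set, and the fixed point ratio does not decrease under such a map. So we may assume that $G=S\gen u$ and that $G$ is primitive.

Now (i) settles the first case. In the second case, nonsubspace actions are covered by (ii), applied to a power of $u$ of prime order. Subspace actions with $u\in P\Gamma L(V)$ are covered by (iii).

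There remain the subspace actions of $L_n(q)\gen u$ in which $u$ is a correlation. Suppose $\Omega$ consists of incident or complementary pairs $\{U,U'\}$ with $\dim U=n-\dim U'<n/2$. A fixed pair is determined by $U$, and each $U$ lies in at least $q^{n/2-1}$ pairs. So $f(u)\le q^{1-n/2}$.

Otherwise $\Omega$ is the set of $n/2$-spaces, and a fixed one is totally isotropic for a nondegenerate sesquilinear form. In a random basis of a random $n/2$-space, the last vector is orthogonal to the others with probability at most $2q^{1-n/2}$. So again $f(u)=o(1)$.
\end{proof}

If all $f(u)$ are $o(1)$, then (\ref{RH}) gives $(2g-2)/N\ge\chi-o(1)(\chi+2)$, and the theorem follows. So assume we are in the second case.

Uniformly in $v\ge1$ we have $2^{-v}\le\frac12\max(0,1-2v/n)^2+o(1)$, as one sees by separating $v\le\sqrt n$ from $v>\sqrt n$. By Lemmas~\ref{asym} and~\ref{system},
\[
\Sigma\le\tfrac12\chi+o(1)(\chi+2).
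\]
If $\chi\ge1/12$, this gives $(2g-2)/N\ge1/24-o(1)$, as required.

If $\chi<1/12$, the signature is $(2,4,5)$ or $(2,3,d)$ with $d\le11$. In each case $d_3\chi\le5/6$. By (\ref{tau}), every nontrivial linear power $u$ of a generator has $\tau(u)^2/n^2\le5/6+o(1)$, so $v(u)\to\infty$. By Lemma~\ref{asym}, $\Sigma=o(1)$. Hence $(2g-2)/N=\chi-o(1)$, which completes the proof. \qed

\section{Proof of Theorem~\ref{exponent}}

\subsection{The lower bound}

By Theorem~\ref{all} we may assume that the signature is $(2,3,7)$. Then $m=1$ and
\begin{equation}\label{hurwitz}
2g-2=\frac N{42}-\frac12F(x)-\frac23F(y)-\frac67F(z).
\end{equation}
By Lemma~\ref{count}, $F(u)=O(N^{1/2})$ if $a(u)\le n/2$. Otherwise $F(u)=O(q^{-v(u)}N+N^{1/2})$. Since $y$ and $z$ have width $2$, it is enough to show that $q^{-v(x)}=O(N^{\theta-1})$ when $v(x)<n/2$. Put $\tau=n-2v(x)$, and note that $2\theta-1=1/\sqrt{21}$.

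Outside type $Sp,\delta$ we have $N\le2q^{n-1}$. So we need $v(x)\ge(1-\theta)(n-1)$, that is,
\[
\tau\le1+(n-1)/\sqrt{21}.
\]
Inequality (\ref{tau}) gives $\tau^2\le n^2/21+4$, which implies this for $n\ge10$. For $n\le9$ it gives $\tau\le2$. If $\tau=2$, then $n\ge6$ because $x$ has width $3$, and the required inequality holds again.

In type $Sp,\delta$ we have $N\le q^n$, so we need $\tau\le n/\sqrt{21}$. Here $G=Sp_n(q)$ with $q$ even. Let $M$ be the module of quadratic forms on $V$, of dimension $D=n(n+1)/2$. Then $M^G=0$ and $\dim(M^*)^G\le1$. So Theorem~\ref{scott} gives
\[
\dim M^x+\dim M^y+\dim M^z\le D+1 .
\]
The involution $x$ permutes a basis of $V$ with $\tau$ fixed vectors. Counting its orbits on monomials gives $\dim M^x=D/2+(\tau^2+n)/4$. If $u$ has odd order $d$, the Brauer character $\psi$ of $V$ is real on $\gen u$, and
\[
\dim M^u=\frac Dd+\frac1{2d}\sum_{j=1}^{d-1}\bigl(\psi(u^j)^2+\psi(u^j)\bigr)\ge\frac Dd-\frac18 .
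\]
Hence $\tau^2\le n(n+1)/21-n+5$. For $n\ge6$ this is at most $n^2/21$. For $n=4$ it forces $\tau=0$, since $\tau$ is even. This proves part (1).

\subsection{Examples}

Let $n$ be a large prime and $\zeta$ a primitive $n$-th root of unity. Let $t$ be the largest odd integer with $t^2\le n^2/21-5$. Choose semisimple conjugacy classes $C_1,C_2,C_3$ of $GL_n(\C)$ as follows:
\begin{itemize}
\item $C_1$ has eigenvalues $\pm1$, with multiplicities $(n+t)/2$ and $(n-t)/2$;
\item $C_2$ has the cube roots of unity as eigenvalues, with multiplicities as equal as possible;
\item $C_3$ has $\zeta$ times the seventh roots of unity as eigenvalues, with multiplicities as equal as possible.
\end{itemize}
Since $n$ is prime to $42$, we can multiply the classes by square, cube and seventh roots of unity so that all determinants are $1$. The centralizer dimensions $c_i$ satisfy
\begin{equation}\label{room}
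c_1+c_2+c_3\le\frac{n^2+t^2}2+\frac{n^2+2}3+\frac{n^2+12}7<n^2 .
\end{equation}

\begin{lemma}\label{dense}
There is a triple $(x,y,z)\in C_1\times C_2\times C_3$, defined over a number field, that satisfies $xyz=1$ and generates a Zariski dense subgroup of $SL_n$.
\end{lemma}

\begin{proof}
Let $Y$ be the variety of triples in $C_1\times C_2\times C_3$ with product $1$. Crawley-Boevey \cite[Theorem 1.3]{CB} attaches to the classes a dimension vector $\alpha$ on a star-shaped graph. He shows in particular that, for semisimple classes whose determinants have product $1$, the variety $Y$ is nonempty if $\alpha$ is a positive root.

Our graph is $T_{2,3,7}=E_{10}$, and $(\alpha,\alpha)=c_1+c_2+c_3-n^2<0$. This graph is hyperbolic, so every nonzero lattice vector of nonpositive norm is a root \cite[Proposition 5.10]{Kac}. Hence $Y$ is nonempty.

As $Y$ is a fibre of a map to $SL_n$, inequality (\ref{room}) gives $\dim Y>n^2$. By Jordan's theorem, $SL_n(\C)$ has only finitely many conjugacy classes of finite primitive subgroups. The triples generating such subgroups form finitely many orbits, each of dimension less than $n^2$. Choose a point $(x,y,z)$ of $Y$ over $\overline{\mathbb Q}$ outside these orbits, and put $\Delta=\gen{x,y,z}$.

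Suppose $\Delta$ has an invariant subspace of dimension $k$. Taking determinants on it shows that $\zeta^{42k}=1$, so $k=0$ or $n$. Thus $\Delta$ is irreducible.

If $\Delta$ were imprimitive, it would permute $n$ lines transitively, because $n$ is prime. The element $x$ would fix at least $|\tr x|=t$ of them. The Riemann--Hurwitz formula for this action gives $t\le n/21+4$, which is false for large $n$. So $\Delta$ is primitive, and therefore infinite.

Let $K$ be the identity component of the Zariski closure of $\Delta$, and let $Z$ be the centre of $SL_n$. Since $\Delta$ is primitive and $n$ is prime, $K$ is irreducible, and hence is a simple algebraic group. The group $\Delta Z/Z$ is perfect and $\mathrm{Out}(K)$ is solvable, so $\Delta\le KZ$.

Suppose $K\cap Z=1$. Then the projection of $K\times Z$ onto $Z$ kills $x$ and $y$, and so kills $z$. This contradicts $z^7=\zeta^7\ne1$. Hence $Z\le K$, and the prime $n>3$ divides $|Z(K)|$. So $K$ has type $A_l$ with $l\ge n-1$, and $K=SL_n$.
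\end{proof}

By strong approximation \cite{Wei}, a finitely generated Zariski dense subgroup of $SL_n$ over a number field maps onto $SL_n(p)$ modulo all but finitely many primes of degree one. So for infinitely many $p$, Lemma~\ref{dense} gives a generating tuple of $L_n(p)$ of signature $(2,3,7)$ with $a(x)=a=(n+t)/2$.

In the action on points, $N\le2p^{n-1}$ and $F(x)\ge p^{a-1}$. By (\ref{hurwitz}),
\[
g\le1+\frac N{84}-\frac14\Bigl(\frac N2\Bigr)^{(a-1)/(n-1)} .
\]
As $n\to\infty$, the exponent tends to $\frac12+\frac1{2\sqrt{21}}=\theta$. Fix $n$ so that it exceeds $\max(\theta',0)$, and let $p\to\infty$. This proves part (2). \qed

\end{document}
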